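\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\fraks}{\mathfrak s}
\newcommand{\calD}{\mathcal D}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Sharp bounds for the non-real spectrum\\[2mm] and the sign types of indefinite\\[2mm] Sturm-Liouville operators}
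\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\hrule\bigskip
\noindent{\bf Abstract}

\medskip\noindent
Let $A$ be the maximal operator on $\R$ generated by $\frac1w(-\frac d{dx}p\frac d{dx}+q)$, where $w$ changes sign. For periodic coefficients it is known that the non-real spectrum of $A$ is bounded and that finitely many points cut the real line into intervals of definite type. We prove that $2N+1$ points suffice, where $N$ is the integer part of the minimum of the rotation number. The same number bounds the spectral singularities and the components of the spectrum in the upper halfplane. All three bounds are attained for every $N$. We also enclose the non-real spectrum in a disc with an explicit, asymptotically exact radius. This enclosure requires neither periodicity nor any assumption on the turning points of $w$. For $p=1$ it leads to a necessary and sufficient condition on $w$ for the non-real spectrum to be bounded for all potentials with uniformly locally integrable negative part.
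\bigskip\hrule

\section*{Introduction}
We study the differential expressions
\begin{equation}\label{e:a}
\fraka(f)=\frac1w\big(-(pf')'+qf\big)\quad\text{and}\quad\frakt(f)=\frac1{|w|}\big(-(pf')'+qf\big)
\end{equation}
on $\R$. Throughout, $p^{-1}$, $q$ and $w$ are real and locally integrable, and $p>0$, $w\ne0$ a.e. The maximal operators $A$ and $T$ of $\fraka$ and $\frakt$ in $L^2_{|w|}(\R)$ are related by $A=JT$, where $J$ is multiplication by $\sgn w$. If $T$ has negative spectrum and $w$ changes sign, then $A$ may have non-real spectrum.

Periodic problems in which $T$ is non-negative were treated in \cite{dl,ko}. The general periodic case is due to Philipp. His main result \cite[Theorem 3.1]{p} says that $\sigma(A)\setminus\R$ is bounded, and that there are points $\la_1<\dots<\la_n$ whose complementary intervals are of definite type, the first of negative and the last of positive type. He deduces that $A$ has finitely many spectral singularities. The proof is by compactness and bounds neither $n$ nor the size of the non-real spectrum.

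Quantitative enclosures have since been found in other settings. For $w=\sgn$ see \cite{bpt,ci,p23}, and \cite{bpt26} for a recent account of the underlying perturbation theory. Uniformly locally integrable potentials and more general weights are treated in \cite{bst}, in a situation where the non-real spectrum consists of isolated eigenvalues. The qualitative results of \cite{bp,bstt} assume that $w$ has constant sign near each endpoint. Regular problems are studied in \cite{qc,bcpq}. The bounds of \cite{bcpq} can be applied to the Floquet problems of a periodic operator, provided $\sgn w$ is the sign of a suitable absolutely continuous function.

We strengthen both halves of Philipp's theorem. For the first half we remove periodicity. Cut $\R$ into intervals $I_k$ with $\int_{I_k}p^{-1}\int_{I_k}q_-\le\theta<1$, and let $W$ be a primitive of $w$. Under two uniformity conditions, which are automatic in the periodic case, Theorem \ref{t:R} shows that outside the disc of radius
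$$
R=\gamma(\theta)\,\sup_k\left(\frac{\int_{I_k}q_-}{\min_c\int_{I_k}|W-c|^2p^{-1}}\right)^{1/2}
$$
the spectrum is real, of positive type on the right and of negative type on the left. The factor $\gamma(\theta)$ is explicit and tends to $1$ as $\theta\to0$, and this limit is optimal. The sets $\{w>0\}$ and $\{w<0\}$ may both have positive measure in every interval. The condition that we impose on $W$ is also necessary: if it fails, some potential which is bounded below gives $\sigma(A)=\C$ (Theorem \ref{t:dich}). For the particular weight $w=\sgn$ we do not improve the constants of \cite{bpt,ci,p23}.

For the second half, let the coefficients have period $a$, and let $N$ be the integer part of the minimum of the rotation number on $\R$. Our main result, Theorem \ref{t:main}, gives
$$
n\;\le\;2N+1\;\le\;1+\Big(\int_0^ap^{-1}\int_0^aq_-\Big)^{1/2}.
$$
The right-hand side does not depend on $w$. The number $2N+1$ also bounds the number of spectral singularities and of components of $\sigma(A)\cap\C^+$. These estimates come from an identity: apart from one zero for each crossing of an integer level above $N$ on either side of the minimum, the derivative of the Floquet discriminant has exactly $2N+1$ zeros. For every $N$ there is an operator which attains all three bounds at once (Theorem \ref{t:sharp}).

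Several ingredients are borrowed. Exploiting the sign of the energy of an exceptional eigenfunction is the starting point of \cite{qc,bcpq}. We combine this idea with the Riccati substitution of classical oscillation theory to obtain an estimate on each $I_k$ that is free of boundary conditions. The count rests on the index formula of \cite{p}, which goes back to \cite{cl}, and on the classical argument of Laguerre and Jensen for the zeros of a derivative. A related count for separated boundary conditions is the theorem in \cite{bv} that a line meets the first $n$ eigencurves at most $2n$ times.

Section \ref{s:pre} fixes the setting and Section \ref{s:R} contains the enclosure. Section \ref{s:rot} collects what we need from Floquet theory, the main result is proved in Section \ref{s:count}, and Section \ref{s:opt} shows that the results are optimal.

\section{Preliminaries on the operators $A$ and $T$}\label{s:pre}
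We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2_{|w|}(\R)$, and put $[f,g]=(Jf,g)$ and $q_\pm=\max\{\pm q,0\}$. The common domain of $A$ and $T$ consists of all $f\in L^2_{|w|}(\R)$ such that $f$ and $pf'$ are locally absolutely continuous and $\frakt(f)\in L^2_{|w|}(\R)$.

Suppose that $T$ is self-adjoint. Then $A^*=JAJ$, and every real spectral point of $A$ is an approximate eigenvalue. An approximate eigenvalue $\la$ belongs to $\sigma_\pm(A)$, and is said to be of {\it positive} or {\it negative type}, if $\liminf\pm[f_n,f_n]>0$ whenever $\|f_n\|=1$ and $(A-\la)f_n\to0$. The sets $\sigma_\pm(A)$ are real and relatively open in $\sigma(A)$, see \cite{lmm}. An interval is of positive (negative) type if all its spectral points are, and in either case it is of {\it definite type}.

Put $W(x)=\int_0^xw$. For a compact interval $I$ define
$$
\ell(I)=\int_I\frac1p,\quad m(I)=\int_I|w|,\quad Q(I)=\int_Iq_-,\quad V(I)=\min_{c\in\C}\int_I\frac{|W-c|^2}p .
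$$
Since $w\neq0$ a.e., we have $0<V(I)\le\ell(I)m(I)^2$.

\begin{defn}\label{d:adm}
Let $I_k=[x_k,x_{k+1}]$, $k\in\Z$, where $x_k<x_{k+1}$ and $x_k\to\pm\infty$ as $k\to\pm\infty$. Write $\ell_k=\ell(I_k)$, and similarly $m_k$, $Q_k$, $V_k$. The partition $(I_k)$ is {\it admissible} if
$$
\theta:=\sup_k\ell_kQ_k<1,\qquad b:=\sup_k\ell_km_k<\infty,\qquad v:=\inf_k\ell_kV_k>0 .
$$
Its {\it radius} is $R:=\gamma(\theta)\sup_k(Q_k/V_k)^{1/2}$, where
$$
\gamma(\theta):=\frac1{1-\sqrt\theta}+\frac{\sqrt\theta}2\left(1+\frac1{(1-\sqrt\theta)^2}\right).
$$
\end{defn}

Note that $Q_k/V_k\le\theta/v$, so $R$ is finite, and that $\ell_km_k\ge\sqrt v$. If the coefficients have period $a$, every sufficiently fine subdivision of $[0,a]$ extends periodically to an admissible partition.

Let $\|\cdot\|_k$ be the norm of $L^2_{|w|}(I_k)$ and put $\fraks_k[f]=\int_{I_k}(p|f'|^2+q|f|^2)$.

\begin{prop}\label{p:sa}
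If an admissible partition exists, then $T$ is self-adjoint and bounded below. Moreover, there is $C>0$ such that all $f\in\dom T$ satisfy
$$
(Tf,f)=\sum_k\fraks_k[f]\qquad\text{and}\qquad\int_\R\big(p|f'|^2+q_+|f|^2\big)\le C\big(|(Tf,f)|+\|f\|^2\big).
$$
\end{prop}
\begin{proof}
For absolutely continuous $f$ we have $\min_{I_k}|f|^2\le\|f\|_k^2/m_k$ and
\begin{equation}\label{e:osc}
\max_{I_k}|f|-\min_{I_k}|f|\le\Big(\ell_k\int_{I_k}p|f'|^2\Big)^{1/2}.
\end{equation}
Since $\ell_kQ_k\le\theta<1$ and $Q_k/m_k\le v^{-1/2}$, there are $\theta_1<1$ and $C_0$, independent of $k$, with
\begin{equation}\label{e:rel}
\int_{I_k}q_-|f|^2\le\theta_1\int_{I_k}p|f'|^2+C_0\|f\|_k^2 .
\end{equation}
Let $\calD$ be the space of locally absolutely continuous $f\in L^2_{|w|}(\R)$ with $\int(p|f'|^2+q_+|f|^2)<\infty$. By \eqref{e:rel} the densely defined form $\sum_k\fraks_k$ on $\calD$ is closed and bounded below by $-C_0$. Testing with compactly supported functions shows that its self-adjoint operator $T_0$ is a restriction of $T$. Fix $C>C_0$. As $T_0+C$ is surjective, all assertions follow once we know that $T+C$ is injective.

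Let $u\neq0$ be a real solution of $\frakt(u)=-Cu$, and put $F=u\cdot pu'$. Then $F(x_{k+1})-F(x_k)=\fraks_k[u]+C\|u\|_k^2>0$. After a reflection of the real line, if necessary, there is $\delta>0$ such that $F(x_k)\ge\delta$ for all large $k$. Fix such a $k$. Changing the sign of $u$, we may assume that $\alpha=u(x_k)$ and $\beta=(pu')(x_k)$ are positive. On $I_k$ put $s(x)=\int_{x_k}^xp^{-1}$, $g=\alpha+\beta s$ and $y=u/g$. Then
$$
y(x_k)=1,\qquad(py')(x_k)=0,\qquad(g^2py')'=(q+C|w|)g^2y .
$$
Suppose that $y>0$ on $[x_k,x)$, where $x\in I_k$, and let $x^*$ be a maximum point of $y$ on $[x_k,x]$. If $x^*<x$, then $(py')(x^*)=0$. As $g$ increases, this gives $py'\ge-Q_ky(x^*)$ on $[x^*,x]$. In any case $y(x)\ge(1-\theta)y(x^*)\ge1-\theta$. So $y$ has no first zero, $y\ge1-\theta$ on $I_k$, and $u^2\ge4(1-\theta)^2\delta s$ there. On the other hand,
$$
V_k\le\int_{I_k}\frac{|W(x_{k+1})-W|^2}p\le m_k\int_{I_k}\Big(\int_x^{x_{k+1}}|w|\Big)\frac{dx}{p(x)}=m_k\int_{I_k}s|w| .
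$$
Hence $\|u\|_k^2\ge4(1-\theta)^2\delta v/b$ for all large $k$, and $u\notin L^2_{|w|}(\R)$.
\end{proof}

\section{Non-real spectrum and sign types near infinity}\label{s:R}
No periodicity is assumed in this section.

\begin{thm}\label{t:R}
Let $R$ be the radius of an admissible partition. Then the following holds.
\begin{enumerate}
\item[{\rm(i)}] Every non-real $\la\in\sigma(A)$ satisfies $|\la|\le R$.
\item[{\rm(ii)}] The interval $(R,\infty)$ is of positive type and $(-\infty,-R)$ is of negative type.
\item[{\rm(iii)}] For each $R'>R$ there is $C>0$ such that $\|(A-\la)^{-1}\|\le C|\la|/|\Im\la|$ for all non-real $\la$ with $|\la|\ge R'$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $p=|w|=1$ and $q\ge-\mu$ with $\mu>0$, and suppose that the turning points of $w$ are at least $d$ apart. An interval of length $\ell$ splits into at most $\ell/d+2$ pieces on which $W$ has slope $\pm1$. Hence $V\ge\ell^3/(12(\ell/d+2)^2)$. With $\ell=1/(2\sqrt\mu)$ and $\gamma(1/4)=13/4$ we obtain $R\le12(\sqrt\mu/d+4\mu)$.
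\end{rem}

The theorem is a consequence of the following lemma. It says that for $|\la|>R$ the energy of a solution is positive on every single $I_k$.

\begin{lem}\label{l:loc}
For each $R'>R$ there are $\veps,C_1>0$ with the following property. If $k\in\Z$, $|\la|\ge R'$, the functions $f$ and $pf'$ are absolutely continuous on $I_k$, and $h=\fraka(f)-\la f\in L^2_{|w|}(I_k)$, then
$$
\fraks_k[f]\ge\veps\|f\|_k^2-C_1\|h\|_k^2 .
$$
\end{lem}
\begin{proof}
For $\eta>0$ put $\theta'=\theta+\eta$ and $Q_k'=Q_k+\eta/\ell_k$. Since $Q_k'/V_k\le Q_k/V_k+\eta/v$, we can fix $\eta$ such that $\theta'<1$ and
$$
R'':=\gamma(\theta')\sup_k(Q_k'/V_k)^{1/2}<R' .
$$
Put $\veps=\eta/b$ and $K=(1-\sqrt{\theta'})^{-1}$. We omit the index $k$ and write
$$
M=\max_I|f|,\qquad E=\int_I\big(p|f'|^2+q_+|f|^2\big).
$$
Then $\fraks[f]\ge E-QM^2$ and $\veps\|f\|^2\le\veps mM^2\le\eta M^2/\ell$. If $E\ge Q'M^2$, it follows that $\fraks[f]\ge\veps\|f\|^2$.

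Now let $E<Q'M^2$. By \eqref{e:osc} we have $|f|\ge M/K>0$ on $I$. Thus $u=pf'/f$ is absolutely continuous, and
\begin{equation}\label{e:u}
\int_I\Big(\frac{|u|^2}p+q_+\Big)\le\frac{K^2E}{M^2}\le K^2Q' .
\end{equation}
The differential equation for $f$ says that $G:=\la W+u$ satisfies
$$
G'=q-\frac{u^2}p-\frac{wh}f,\qquad\text{whence}\qquad\int_I|G'|\le(1+K^2)Q'+\frac{K\sqrt m\,\|h\|}M .
$$
Let $c$ be the value of $G$ at a point which halves $\int_I|G'|$, so that $|G-c|\le\frac12\int_I|G'|$ on $I$. Take the norm of $\la W-c=(G-c)-u$ in $L^2(I,dx/p)$. By \eqref{e:u}, $\ell Q'\le\theta'$ and $\ell m\le b$,
\begin{align*}
|\la|\sqrt V&\le K\sqrt{Q'}+\frac{\sqrt\ell}2\Big((1+K^2)Q'+\frac{K\sqrt m\,\|h\|}M\Big)\\
&\le\gamma(\theta')\sqrt{Q'}+\frac{K\sqrt b\,\|h\|}{2M}\le R''\sqrt V+\frac{K\sqrt b\,\|h\|}{2M}.
\end{align*}
As $\ell V\ge v$, this gives $M^2/\ell\le C_1\|h\|^2$ with $C_1=K^2b/(4v(R'-R'')^2)$. Therefore
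$$
\veps\|f\|^2-\fraks[f]\le(\eta+\theta)M^2/\ell\le C_1\|h\|^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:R}}]
Let $|\la|\ge R'>R$, $f\in\dom A$ and $h=(A-\la)f$. Summing Lemma \ref{l:loc} over $k$ and using Proposition \ref{p:sa}, we get
\begin{equation}\label{e:glob}
\la[f,f]+[h,f]=(Tf,f)\ge\veps\|f\|^2-C_1\|h\|^2 .
\end{equation}
If $\la$ is real, then $\liminf\la[f_n,f_n]\ge\veps$ along every normalized approximate eigensequence. This proves (ii).

If $\la$ is not real, taking imaginary parts gives $|[f,f]|\le\|h\|\|f\|/|\Im\la|$. Then \eqref{e:glob} yields
$$
\veps\|f\|^2\le\frac{2|\la|}{|\Im\la|}\|h\|\|f\|+C_1\|h\|^2,\qquad\text{so}\qquad\|f\|\le C\frac{|\la|}{|\Im\la|}\|h\|
$$
with $C$ depending only on $\veps$ and $C_1$. Thus $A-\la$ is injective with closed range. The same is true of $A-\bar\la$, and $(A-\la)^*=J(A-\bar\la)J$. Hence $\la\in\rho(A)$, and (i) and (iii) follow.
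\end{proof}

\section{Rotation number and Floquet theory}\label{s:rot}
In this section and the next, the coefficients have period $a$, and $w$ takes both signs on sets of positive measure. Let $\vphi_\la$ and $\psi_\la$ solve $\fraka(u)=\la u$ with $(u,pu')(0)=(1,0)$ and $(0,1)$, respectively. The monodromy matrix and the Floquet discriminant are
$$
L(\la)=\begin{pmatrix}\vphi_\la(a)&\psi_\la(a)\\(p\vphi_\la')(a)&(p\psi_\la')(a)\end{pmatrix},\qquad D(\la)=\operatorname{tr}L(\la).
$$
We have $\det L=1$. Gronwall's inequality for $(|\la|^{1/2}u,pu')$ shows that the entire function $D$ has order at most $1/2$. A dot denotes differentiation in $\la$. Let $A(t)$ and $T(t)$ be the realizations of $\fraka$ and $\frakt$ on $[0,a]$ with the boundary condition $(f,pf')(a)=e^{it}(f,pf')(0)$, and put $[f,g]_a=\int_0^af\bar gw$.

We use the following results of \cite{p}, numbered as in the arXiv version.
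\begin{enumerate}
\item[(P1)] $D$ is not constant, $\sigma(A(t))=D^{-1}(2\cos t)$ and $\sigma(A)=D^{-1}([-2,2])$ (Lemma 2.3, Corollary 2.4, Theorem 2.7).
\item[(P2)] A real $\la\in\sigma(A(t))$ with $\dot D(\la)\ne0$ is of definite type for $A(t)$. If also $\psi_\la(a)\neq0$, its type is the sign of $-\dot D(\la)\psi_\la(a)$ (Lemma 3.3). A point $\la\in\sigma(A)$ belongs to $\sigma_\pm(A)$ if $\pm[\cdot,\cdot]_a$ is positive definite on $\ker(A(t)-\la)$ for all $t$ (Lemma 3.5). Complex conjugation shows that $t$ and $-t$ give the same sign.
\item[(P3)] Let $t\in(0,\pi)$ and suppose that all zeros of $D-2\cos t$ are simple and non-zero. Then the number of negative eigenvalues of $T(t)$ equals the number of these zeros in $\C^+$ plus the number of real ones whose eigenfunction satisfies $\la[f,f]_a<0$. This is Proposition 2.1 together with Lemma 1.3. The eigenvalues are algebraically simple by the resolvent formula in the proof of Lemma 2.5.
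\item[(P4)] A {\it spectral singularity} is a point $\la\in\sigma(A)$ with $\dot D(\la)=0$ near which the spectral projections are unbounded. A point $\la\in\sigma(A(t))$ with $\dot D(\la)=0$ is not a spectral singularity if and only if $L(\la)=\pm I$ and $\ddot D(\la)\neq0$. This holds if and only if $\ker(A(t)-\la)^2=\ker(A(t)-\la)$ (Theorem 4.6).
\end{enumerate}

For real $\la$ write a real solution as $u=r\sin\chi$, $pu'=r\cos\chi$, so that
$$
\chi'=p^{-1}\cos^2\chi+(\la w-q)\sin^2\chi .
$$
The {\it rotation number} $\om(\la)=\lim_{n\to\infty}\chi(na)/(n\pi)\ge0$ is the mean number of zeros per period of any non-trivial real solution. The next two facts are standard, see \cite{bes,w}. They concern the single equation $-(pu')'+(q-\la w)u=0$, so the sign of $w$ plays no role.
\begin{enumerate}
\item[(F1)] $\om$ depends continuously on $\la$ and on $p^{-1},q,w\in L^1(0,a)$. If $\om(\la)\notin\Z$, then $D(\la)=2\cos\pi\om(\la)$. Otherwise $(-1)^{\om(\la)}D(\la)\ge2$. All this remains true for the first order system for $(u,pu')$ if $p^{-1}$ and $w$ are allowed to vanish.
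\item[(F2)] For $t\in(0,\pi)$ and $\la\in\R$, the number of negative eigenvalues of $T(t)-\la J$ is the number of $y\in(0,\om(\la))$ with $\cos\pi y=\cos t$.
\end{enumerate}

\begin{lem}\label{l:rot}
The rotation number has the following properties.
\begin{enumerate}
\item[{\rm(i)}] If $|D(\la)|<2$, then $\psi_\la(a)$ and $-(p\vphi_\la')(a)$ have the sign of $\sin\pi\om(\la)$. If also $\dot D(\la)\ne0$, then $\la$ is of definite type for $A$ and for the corresponding $A(t)$, and the type is the sign of $\dot\om(\la)$.
\item[{\rm(ii)}] $\om(\la)\to\infty$ as $\la\to\pm\infty$. It is non-decreasing on $(R,\infty)$ and non-increasing on $(-\infty,-R)$.
\item[{\rm(iii)}] $\om(0)\le\frac12\big(\int_0^ap^{-1}\int_0^aq_-\big)^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) As $L(\la)$ has no real eigenvector, $\chi(a)-\chi(0)\notin\pi\Z$ for every initial angle. So this difference always lies in $(j\pi,(j+1)\pi)$, where $j=\lfloor\om(\la)\rfloor$. The choices $\chi(0)=0$ and $\chi(0)=\pi/2$ give the signs. The second claim follows from (P2) and $\dot D=-2\pi\dot\om\sin\pi\om$.

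(ii) Choose $n$ disjoint subintervals of $(0,a)$, each meeting $\{w>0\}$ in a set of positive measure. Each supports some $f\in\calD$ with $[f,f]>0$. For large $\la$ we have $\int(p|f'|^2+(q-\la w)|f|^2)<0$ for these $n$ functions, so every real solution has a zero in each of the intervals. Thus $\om(\la)\ge n$. The case $\la\to-\infty$ is symmetric. Monotonicity follows from (i), (F1) and Theorem \ref{t:R}(ii).

(iii) By Lyapunov's inequality, $\ell(I)Q(I)\ge4$ whenever the endpoints of $I$ are consecutive zeros of a real solution with $\la=0$. If $[0,ka]$ contains $n$ such intervals, the Cauchy-Schwarz inequality gives $2n\le k\big(\int_0^ap^{-1}\int_0^aq_-\big)^{1/2}$.
\end{proof}

\section{The number of sign changes and of spectral singularities}\label{s:count}
By Lemma \ref{l:rot} the function $\om$ attains its minimum. Fix $\la_*\in\R$ with $\om(\la_*)=\min\om$ and put
$$
N:=\lfloor\om(\la_*)\rfloor,\qquad\text{so that}\qquad 2N+1\le1+\Big(\int_0^ap^{-1}\int_0^aq_-\Big)^{1/2}.
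$$
By (F2), $N$ also does not exceed the number of bands of $T$ which meet $(-\infty,0)$. The following theorem is our main result.

\begin{thm}\label{t:main}
Let $R$ be the radius of an admissible partition obtained from a subdivision of $[0,a]$. Then the following holds.
\begin{enumerate}
\item[{\rm(i)}] There are points $\la_1<\dots<\la_n$ in $[-R,R]$, with $n\le2N+1$, such that $(-\infty,\la_1)$ is of negative type, $(\la_n,\infty)$ is of positive type, and each $(\la_{j-1},\la_j)$ is of definite type.
\item[{\rm(ii)}] $A$ has at most $2N+1$ spectral singularities in $\C$, and they lie in $\{|\la|\le R\}$.
\item[{\rm(iii)}] The set $\sigma(A)\cap\C^+$ lies in $\{|\la|\le R\}$ and has at most $2N+1$ connected components.
\end{enumerate}
\end{thm}

A {\it plateau of level} $j\in\Z$ is a connected component of $\{\la\in\R:\om(\la)=j\}$. By (F1) and Lemma \ref{l:rot}(ii) there are finitely many plateaus of each level. Each is a compact interval or a point, and $|D|<2$ immediately to its left and right. Consequently $\dot D$ vanishes at any point where $|D|$ attains its maximum over the plateau. This maximum exceeds $2$ unless the plateau is a single point.

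A plateau of level $j$ is {\it crossing} if $\om-j$ has opposite signs on its two sides. For each $j>N$ there is a crossing plateau of level $j$ on either side of $\la_*$. Choose one on each side, and let $\xi_j^-<\la_*<\xi_j^+$ be maximum points of $|D|$ on them. Let $\calZ$ be the multiset of all zeros of $\dot D$ in $\C$, counted with multiplicity, from which one copy of each $\xi_j^\pm$ has been removed.

Theorem \ref{t:main} will be derived from three lemmas.

\begin{lem}\label{l:count}
The multiset $\calZ$ has exactly $2N+1$ elements.
\end{lem}

\begin{lem}\label{l:type}
Every spectral singularity belongs to $\calZ$, and every component of $\R\setminus\calZ$ is of definite type.
\end{lem}

\begin{lem}\label{l:comp}
The set $\sigma(A)\cap\C^+$ has at most $2N+1$ components.
\end{lem}

We first record a form of the index formula. Call $c\in(-2,2)$ {\it regular} if it differs from $D(\la_*)$ and is not a critical value of $D$. This excludes only countably many values. For regular $c$ put
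$$
Y_c=\{y>0:2\cos\pi y=c\}.
$$
This set has exactly one point in each interval $(j,j+1)$, $j\ge0$. The real zeros of $D-c$ are the points where $\om\in Y_c$, and $\dot\om\ne0$ at each of them. Let $d(c)$ be the number of those with $(\la-\la_*)\dot\om(\la)<0$, and let $\nu(c)$ be the number of zeros of $D-c$ in $\C^+$. Apply (P3) with $q-\la_*w$ in place of $q$. By (F2) and Lemma \ref{l:rot}(i),
\begin{equation}\label{e:index}
\nu(c)+d(c)=\#\big(Y_c\cap(0,\om(\la_*))\big)\le N+1 .
\end{equation}
If $c$ is close to $2(-1)^{N+1}$, the point of $Y_c$ in $(N,N+1)$ exceeds $\om(\la_*)$. In this case
\begin{equation}\label{e:indexN}
\nu(c)+d(c)=N .
\end{equation}

\begin{proof}[Proof of Lemma {\rm\ref{l:count}}]
Fix a regular $c$ so close to $2(-1)^{N+1}$ that the point of $Y_c$ in $(N,N+1)$ exceeds $\om(\la_*)$, and fix $r>\max\{R,|\la_*|\}$. The zeros $z_k$ of $D-c$ are simple, and the non-real ones lie in $\{|\la|<r\}$. Since $D$ has order less than one, Hadamard's theorem gives
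$$
g(\la):=\frac{\dot D(\la)}{D(\la)-c}=\sum_k\frac1{\la-z_k}.
$$
The non-real zeros come in conjugate pairs, and
$$
\Im\Big(\frac1{\la-z}+\frac1{\la-\bar z}\Big)=-2\Im\la\;\frac{|\la-\Re z|^2-(\Im z)^2}{|\la-z|^2|\la-\bar z|^2}.
$$
Hence
\begin{equation}\label{e:jensen}
\Im g(\la)\cdot\Im\la<0\qquad\text{for all non-real $\la$ with }|\la|\ge2r .
\end{equation}

Choose real zeros $z_-<-2r$ and $z_+>2r$ of $D-c$ so far out that $\om(z_\pm)>\max_{[-r,r]}\om$. Let $y_+$ lie slightly to the right of $z_+$ and $y_-$ slightly to the left of $z_-$. Then $g(y_+)>0>g(y_-)$. Moreover, $\om(z_\pm)<\om(y_\pm)<n_\pm+1$, where $n_\pm=\lfloor\om(z_\pm)\rfloor$. Let $\Gamma$ be the positively oriented circle with diameter $[y_-,y_+]$. By \eqref{e:jensen}, $g$ has winding number $-1$ along $\Gamma$. So inside $\Gamma$ the function $\dot D$ has one zero fewer than $D-c$.

We count the zeros of $D-c$ inside $\Gamma$. There are $2\nu(c)$ non-real ones. Between $\om(\la_*)$ and $\om(y_\pm)$ lie $n_\pm-N+1$ points of $Y_c$. As $\la$ moves from $\la_*$ to $y_\pm$, this is the number of upward crossings of $Y_c$ by $\om$ minus the number of downward crossings. By Lemma \ref{l:rot}(ii), all $d(c)$ downward crossings occur in $[-r,r]$. Thus there are $n_++n_--2N+2+2d(c)$ real zeros in $(y_-,y_+)$. By \eqref{e:indexN}, the number of zeros of $\dot D$ inside $\Gamma$ is
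$$
n_++n_--2N+2+2d(c)+2\nu(c)-1=n_++n_-+1 .
$$

Again by Lemma \ref{l:rot}(ii), we have $\om\le\om(y_\pm)$ between $\la_*$ and $y_\pm$, and $\om\ge\om(y_\pm)$ beyond $y_\pm$. So $\xi_j^\pm$ lies inside $\Gamma$ exactly for $N<j\le n_\pm$. The number of elements of $\calZ$ inside $\Gamma$ is therefore
$$
n_++n_-+1-(n_+-N)-(n_--N)=2N+1 .
$$
Since $|z_\pm|$ can be taken arbitrarily large, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{l:type}}]
Let $\la_0\in\sigma(A)\setminus\calZ$. If $\dot D(\la_0)\neq0$, then $\la_0$ is not a spectral singularity, and if it is real, it is of definite type by (P2).

Suppose that $\dot D(\la_0)=0$. Then $\la_0$ is one of the $\xi_j^\pm$ and $\ddot D(\la_0)\ne0$. As $|D(\la_0)|\le2$, its plateau is a single point. The plateau is crossing, so $\sin\pi\om$ changes sign at $\la_0$. By Lemma \ref{l:rot}(i) both off-diagonal entries of $L(\la_0)$ vanish, and hence $L(\la_0)=\iota I$ with $\iota=\pm1$. By (P4), $\la_0$ is not a spectral singularity. With $\vphi=\vphi_{\la_0}$ and $\psi=\psi_{\la_0}$, variation of constants (see \cite[(3.2)]{p}) gives
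$$
\dot L(\la_0)=\iota\begin{pmatrix}[\vphi,\psi]_a&[\psi,\psi]_a\\-[\vphi,\vphi]_a&-[\vphi,\psi]_a\end{pmatrix}.
$$
Therefore
$$
2-\iota D(\la)=\det(L(\la)-\iota I)=\big([\vphi,\vphi]_a[\psi,\psi]_a-[\vphi,\psi]_a^2\big)(\la-\la_0)^2+O(|\la-\la_0|^3).
$$
The left-hand side is positive for real $\la\neq\la_0$ near $\la_0$, and it vanishes to exactly second order. So the Gram determinant is positive, and $[\cdot,\cdot]_a$ is definite on the eigenspace $\operatorname{span}\{\vphi,\psi\}$. By (P2), $\la_0$ is of definite type. Note also that $\la_0$ is an interior point of $\sigma(A)\cap\R$.

Now let $U$ be a component of $\R\setminus\calZ$. We have shown that $\sigma(A)\cap U$ is the disjoint union of the relatively open sets $\sigma_\pm(A)\cap U$. Both are therefore closed in $U$. Assume that both are non-empty. Then there are points $\alpha<\beta$ in $U$ of opposite types with $(\alpha,\beta)\subset\rho(A)$. They are not interior to $\sigma(A)\cap\R$, so $\dot D(\alpha)\ne0$ and $\dot D(\beta)\neq0$. Thus $[\alpha,\beta]$ is a plateau. The points just left of $\alpha$ have the type of $\alpha$, and those just right of $\beta$ have the type of $\beta$. By Lemma \ref{l:rot}(i), $\dot\om$ has opposite signs on the two sides, so the plateau is not crossing. The zero of $\dot D$ which it contains is then none of the $\xi_j^\pm$ and belongs to $\calZ$. This contradicts $[\alpha,\beta]\subset U$.
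\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{l:comp}}]
Let $|D(x)|<2$, and let $k\ge0$ be the order of $x\in\C$ as a zero of $\dot D$. Near $x$ the set $\sigma(A)$ consists of $2k+2$ arcs issuing from $x$. The function $D$ increases along half of them and decreases along the others. If $x$ is real, exactly $k$ of the arcs lie in $\C^+$, and we call these {\it branches}. In that case $x$ has multiplicity $k$ in $\calZ$, since $|D(\xi_j^\pm)|\ge2$. By Lemma \ref{l:count} there are at most $2N+1$ branches in all.

Let $G_1,\dots,G_s$ be distinct components of $\sigma(A)\cap\C^+$. Since $D$ is an open map with the local structure just described, and similarly at points with $D=\pm2$, each $D(G_i)$ is a non-degenerate subinterval of $[-2,2]$. Consider the $2s$ endpoints of these intervals.

The number of endpoints equal to $2$ is at most $\nu(c)$ for all regular $c$ close to $2$, and likewise for $-2$. By \eqref{e:index} and \eqref{e:indexN}, at most $2N+1$ endpoints are equal to $\pm2$.

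Let $\beta\in(-2,2)$ be an endpoint of $D(G_i)$. As $G_i$ is bounded, some sequence in $G_i$ converges to a point $x$ with $D(x)=\beta$. If $x\in\C^+$, then $x\in G_i$, and the arcs at $x$ show that $\beta$ is interior to $D(G_i)$. So $x$ is real, and $G_i$ contains a branch issuing from $x$. Different endpoints give different branches, because they belong either to different components or to different values $D(x)$. Hence there are at most $2N+1$ such endpoints, and $2s\le2(2N+1)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:main}}]
(i) The multiset $\calZ$ is symmetric with respect to $\R$ and has odd cardinality, so it contains a real point. Take its real points, replacing those greater than $R$ by $R$ and those less than $-R$ by $-R$. This gives at most $2N+1$ points. Each complementary interval lies in $(R,\infty)$, in $(-\infty,-R)$, or in a component of $\R\setminus\calZ$. It is therefore of definite type, by Theorem \ref{t:R} and Lemma \ref{l:type}. The two unbounded intervals contain spectral points of modulus greater than $R$, and this determines their types.

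(ii) The number is bounded by Lemmas \ref{l:count} and \ref{l:type}. Let $\la\in\sigma(A(t))$ with $|\la|>R$. Then $\la$ is real. Summing Lemma \ref{l:loc} over one period gives $\la[f,f]_a>0$ for every eigenfunction $f$ of $A(t)$ at $\la$. If $f=(A(t)-\la)g$, then $[f,f]_a=[g,(A(t)-\la)f]_a=0$. So there is no Jordan chain, and by (P4) $\la$ is not a spectral singularity.

(iii) This is Theorem \ref{t:R}(i) together with Lemma \ref{l:comp}.
\end{proof}

\section{Optimality of the results}\label{s:opt}
We begin with the number $2N+1$. The construction uses a variant of the Sylvester-Kac matrix, which is known as a model for exceptional points of high order \cite{ggkn}. It also uses Atkinson's device \cite{at} of writing a difference equation as a degenerate Sturm-Liouville system.

\begin{thm}\label{t:sharp}
For every integer $N\ge0$ there are periodic step functions $p,q,w$ with $\lfloor\min\om\rfloor=\lfloor\om(0)\rfloor=N$ such that $A$ has exactly $2N+1$ spectral singularities, exactly $2N+1$ real spectral points which are not of definite type, and exactly $2N+1$ components of spectrum in $\C^+$.
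\end{thm}
\begin{proof}
{\bf 1.} Let $n=2N+2$, $\delta>0$, $C>0$, $\tau=\sqrt{1+\delta^2}$ and $\iota=\pm1$. Consider
\begin{equation}\label{e:diff}
-\alpha_ku_{k+1}-\alpha_{k-1}u_{k-1}+(\beta_k-\la e_k)u_k=0,\qquad k\in\Z,
\end{equation}
with the $n$-periodic coefficients given by
\begin{gather*}
e_k=\iota(-1)^k,\qquad\beta_k=e_k\tau(n-1-2k)\qquad(0\le k\le n-1),\\
\alpha_k=\sqrt{(k+1)(n-1-k)}\quad(0\le k\le n-2),\qquad\alpha_{n-1}=C\delta^n .
\end{gather*}
The discriminant of \eqref{e:diff} is
$$
\Delta=\frac{P-\alpha_{n-1}^2P_0}{\alpha_0\cdots\alpha_{n-1}} .
$$
Here $P(\la)$ is the determinant of the symmetric tridiagonal matrix with diagonal $\beta_k-\la e_k$, $0\le k\le n-1$, and off-diagonal $-\alpha_0,\dots,-\alpha_{n-2}$. The minor $P_0$ arises by deleting the first and last rows and columns, with $P_0=1$ if $n=2$.

Multiply the $k$-th row by $e_k$. The diagonal becomes $\tau(n-1-2k)-\la$, and the products of opposite off-diagonal entries become $-(k+1)(n-1-k)$. So $\pm P$ is the characteristic polynomial of the derivation
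$$
\tau(X\partial_X-Y\partial_Y)+X\partial_Y-Y\partial_X
$$
on homogeneous polynomials of degree $n-1$ in $X,Y$. On linear forms this derivation has the eigenvalues $\pm\delta$. Hence the zeros of $P$ are $\delta(n-1-2k)$, $0\le k\le n-1$. Since $\alpha_0\cdots\alpha_{n-2}=(n-1)!$, we obtain, locally uniformly in $z\in\C$,
$$
\Delta(\delta z)\longrightarrow\pm\frac1{C(n-1)!}\prod_{k=0}^{n-1}\big(z-(n-1-2k)\big)\qquad(\delta\to0).
$$
Fix $C$ so large that the limit has modulus less than $1$ on $[-n,n]$, and then fix $\delta$ small. On $S=[-n\delta,n\delta]$ we then have $|\Delta|<2$, and $\dot\Delta$ changes sign $n-1=2N+1$ times, for both values of $\iota$.

{\bf 2.} For $\eta\ge0$ define coefficients of period $2n$ by
$$
(p^{-1},q,w)=\begin{cases}(\eta,\ \beta_k-\alpha_k-\alpha_{k-1},\ e_k)&\text{on }(2k,2k+1),\\ (\alpha_k^{-1},\ 0,\ \eta)&\text{on }(2k+1,2k+2).\end{cases}
$$
For $\eta=0$, a solution of the first order system for $(u,pu')$ has $u=u_k$ constant on $(2k,2k+1)$ and is affine in between, and the $u_k$ satisfy \eqref{e:diff}. Thus the discriminant is $\Delta$. The rotation number is the mean number of sign changes per period of a real solution $(u_k)$ without zero terms.

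The substitution $u_k\mapsto(-1)^ku_k$ replaces $\iota$ by $-\iota$. So the two values of $\om(0)$ for $\iota=\pm1$ add up to $2N+2$. Neither is an integer, since $|\Delta(0)|<2$. Choose $\iota$ such that $\om(0)<N+1$.

By continuous dependence on the coefficients, the following persists for small $\eta>0$: $\om(0)<N+1$, $|D|<2$ on $S$, and $\dot D$ has at least $2N+1$ distinct zeros in $S$. These zeros belong to $\calZ$, so Lemma \ref{l:count} forces $\lfloor\min\om\rfloor=\lfloor\om(0)\rfloor=N$.

{\bf 3.} Each of these zeros is a spectral singularity by (P4). A branch issues from it, so it is not of definite type. Branches from different zeros lie in different components of $\sigma(A)\cap\C^+$. Otherwise a path in the common component and a segment of $S$ would form a Jordan curve on which $\Im D=0$, and $D$ would be constant. The reverse inequalities are given by Theorem \ref{t:main}.
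\end{proof}

Next we show that the factor $\gamma(\theta)=1+O(\sqrt\theta)$ in the radius cannot be replaced by one whose limit at $\theta=0$ is smaller than $1$.

\begin{prop}
Let $p=1$ and $q=-\delta^2$, and let $w$ be any $a$-periodic weight with $\int_0^aw=0$. For $0<\delta<1/a$ let $R_\delta$ be the radius of the partition $I_k=[ka,(k+1)a]$. Then
$$
\lim_{\delta\to0}\,R_\delta^{-1}\sup\{|\la|:\la\in\sigma(A)\setminus\R\}=1 .
$$
\end{prop}
\begin{proof}
With $V=V([0,a])$ we have $R_\delta=\gamma(a^2\delta^2)\,\delta\sqrt{a/V}$. Let $W_0$ be the periodic primitive of $w$ with mean zero, and put $\la=\delta z$. For $y=(u,(u'+\la W_0u)/\delta)^\top$ the equation $\fraka(u)=\la u$ becomes
$$
y'=\delta By,\qquad B=\begin{pmatrix}-zW_0&1\\-1-z^2W_0^2&zW_0\end{pmatrix}.
$$
The monodromy matrix of this system is similar to $L(\delta z)$ and equals $I+\delta\int_0^aB+O(\delta^2)$. Hence, locally uniformly in $z$,
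$$
\delta^{-2}\big(2-D(\delta z)\big)=\delta^{-2}\det\big(L(\delta z)-I\big)\longrightarrow\det\int_0^aB=a(a+z^2V).
$$
By Hurwitz's theorem and (P1), $\sigma(A)$ contains points $\pm i\delta\sqrt{a/V}\,(1+o(1))$. The upper bound is Theorem \ref{t:R}.
\end{proof}

Finally we show that the lower bound on $V$ is exactly what has to replace periodicity. The assumptions on $|w|$ in the next theorem hold, for instance, if $w$ and $1/w$ are bounded.

\begin{thm}\label{t:dich}
Let $p=1$, and assume that $\inf_xm([x,x+\ell])>0$ and $\sup_xm([x,x+\ell])<\infty$ for every $\ell>0$. Then the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $\inf_xV([x,x+\ell])>0$ for every $\ell>0$.
\item[{\rm(ii)}] For every $q$ with $\sup_x\int_x^{x+1}q_-<\infty$, the conclusions of Theorem {\rm\ref{t:R}} hold with some finite $R$.
\item[{\rm(iii)}] For every $q$ which is bounded below, $\rho(A)\neq\varnothing$.
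\end{enumerate}
\end{thm}
\begin{proof}
If (i) holds and $q$ is as in (ii), every sufficiently fine equidistant partition is admissible. So (i) implies (ii), and clearly (ii) implies (iii).

Suppose that (i) fails for some $\ell$. Since $V([x,x+\ell])$ is positive and continuous in $x$, there are intervals $S_n=[y_n,y_n+\ell]$, $n\ge1$, at mutual distance greater than $2$, with $V(S_n)\to0$. Put
$$
q=-\pi^2/\ell^2\ \text{ on }S_n,\qquad q=n^2\ \text{ on }[y_n-1,y_n+\ell+1]\setminus S_n,\qquad q=0\ \text{ elsewhere}.
$$
The weight $|w|$ satisfies (i), because its primitive increases by a fixed amount over the middle third of any interval of given length. As $T$ depends only on $|w|$, Proposition \ref{p:sa} applies to $T$.

Let $f_n(x)=\sin(\pi(x-y_n)/\ell)$ on $S_n$ and $f_n=0$ elsewhere. The norms $\|f_n\|$ are bounded and bounded away from zero. Assume that $\la\in\rho(A)$, and put $g_n=(A-\la)^{-1}Jf_n$. Then $\|g_n\|$ and $\|Tg_n\|$ are bounded. By Proposition \ref{p:sa} and \eqref{e:osc}, so are $E_n=\int(|g_n'|^2+q_+|g_n|^2)$ and $\sup|g_n|$. Let $c_n$ be the minimizing constant in $V(S_n)$. Integration by parts gives
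\begin{align*}
\|f_n\|^2&=\int_{S_n}(-g_n''+qg_n-\la wg_n)f_n\\
&=-\frac\pi\ell\big(g_n(y_n)+g_n(y_n+\ell)\big)+\la\int_{S_n}(W-c_n)(g_nf_n)' .
\end{align*}
The last integral is $O(V(S_n)^{1/2})$. Moreover,
$$
|g_n(y_n)|^2\le2n\int_{y_n-1/n}^{y_n}|g_n|^2+\frac2n\int_{y_n-1/n}^{y_n}|g_n'|^2\le\frac{2E_n}n,
$$
and the same bound holds at $y_n+\ell$. Thus $\|f_n\|\to0$, a contradiction. Hence $\sigma(A)=\C$, and (iii) fails.
\end{proof}

\begin{rem}
The resolvent set can be empty even for $q=0$. Let $p=1$ and $w(x)=\sgn\sin(x^2)$. Then $W(x)$ converges as $x\to\infty$, so there are intervals $S_n=[y_n,y_n+n]$ with $V(S_n)\le1$. Define $f_n$ as above with $\ell=n$, and suppose that $\la\in\rho(A)$. Then $g_n=(A-\la)^{-1}Jf_n$ has norm $O(\sqrt n)$ in $H^1(\R)$, and
$$
\frac n2=\|f_n\|^2=\int_{S_n}g_n'f_n'+\la\int_{S_n}(W-c_n)(g_nf_n)'=O(\sqrt n),
$$
which is impossible. So the spectrum of $-\sgn(\sin x^2)\,d^2/dx^2$ is the whole complex plane.
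\end{rem}

\end{document}
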